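\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}

\title{Limit laws arising in sampling of finite point processes:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution of the size $W$ of a finite point process can be estimated from thinned copies of the process by an inversion formula. The estimator is an average of i.i.d.\ variables $x(V)$, where $V$ is integer-valued and $x$ grows geometrically. Chaudhuri and Pipiras gave sufficient conditions for such variables to be attracted to a semi-stable law. We replace these by a necessary and sufficient condition. For the estimator itself, with sampling probability $q<1/2$, only the exponential decay rate of the tail of $W$ matters. The estimator is attracted to a normal law if and only if $\limsup P(W>n)^{1/n}\le q/(1-q)$, and to a non-Gaussian semi-stable law if and only if $P(W>n)^{1/n}$ has a limit in $(q/(1-q),1)$. We also determine all limit laws that can occur along arbitrary subsequences, and give a confidence interval valid for every size distribution and every sample size.
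\end{abstract}

\section{Introduction}

We begin with the estimation problem and what is known about it, and then describe the results.

Let $W\ge1$ be the number of points of a finite point process, such as the number of packets in a flow, and let $f_W$ be its probability mass function. If each point is retained independently with probability $q$, one observes $W_q=\operatorname{Bin}(W,q)$. Fix $w\ge1$. From independent copies $W_q^{(1)},\dots,W_q^{(N)}$, Hohn and Veitch \cite{HV} estimate $f_W(w)$ by
\begin{equation}\label{est}
\widehat f_W(w)=\frac1N\sum_{i=1}^N x\bigl(W_q^{(i)}\bigr),\qquad
x(s)=\binom sw\frac{(-1)^{s-w}(1-q)^{s-w}}{q^s}.
\end{equation}
We consider $0<q<1/2$, which is the range in which $|x(s)|$ grows geometrically.

Antunes and Pipiras \cite{AP} proved asymptotic normality when the summands have finite variance. For infinite variance, Chaudhuri and Pipiras \cite{CP} studied variables $X=L(\e^{V})\e^{\beta V}(-1)^V$, where $V$ is integer-valued, $\beta>0$, $L$ is slowly varying and $L(\e^n)$ is ultimately increasing. They assumed that
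\begin{equation}\label{cp1}
P(V\ge2n,\ V\text{ even})=h_1(n)\e^{-\nu n},\qquad
P(V\ge2n+1,\ V\text{ odd})=h_2(n)\e^{-\nu n},
\end{equation}
with $0<\nu<4\beta$ and
\begin{equation}\label{cp2}
h_2(y)/h_1(y)\to c_1,\qquad h_1(ay)/h_1(y)\to1\qquad(y\to\infty,\ a\to1).
\end{equation}
Their main result (Theorem 3.1 of \cite{CP}) is that $X$ is then attracted to a semi-stable law. In the application, (\ref{cp1})--(\ref{cp2}) are conditions on the thinned variable $V=W_q$. They are verified in \cite{CP} for geometric and negative binomial $W$.

We first find the exact condition in the general setting (Theorem \ref{tgen}). Whenever $x(s+1)/x(s)$ has a limit of modulus $b>1$, the variable $x(V)$ is attracted to a non-Gaussian semi-stable law if and only if $P(V\ge s+1)/P(V\ge s)$ is asymptotically periodic, with geometric mean in $(b^{-2},1)$.

We then settle the sampling problem in terms of the original size $W$ (Theorem \ref{tsamp}):
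\[
\begin{array}{ll}
\limsup_n P(W>n)^{1/n}\le \frac{q}{1-q}: & \text{normal limit;}\\[5pt]
\lim_n P(W>n)^{1/n}\in\bigl(\frac q{1-q},1\bigr): & \text{non-Gaussian semi-stable limits;}\\[5pt]
\text{any other }W: & \text{no limit law along sample sizes with bounded ratios.}
\end{array}
\]
In general, a tail exponent is far from enough to place a distribution in a domain of attraction. It suffices here because thinning turns a limit of $n$th roots into a limit of ratios (Lemma \ref{ltaub}). Earlier results on geometric tails under thinning or Poisson mixing, such as those of Hall and Scotto \cite{HS} and Valiquette et al.\ \cite{VT}, start from a tail that is already regular.

Finally, two results hold with no condition on the tail of $W$. Theorem \ref{tall} identifies all limit laws along arbitrary subsequences, and Proposition \ref{pci} gives a finite-sample confidence interval computed from the data alone. The absolute convergence of the inversion series, a standing assumption in \cite{CP}, is not needed anywhere.

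Section \ref{sprel} collects the facts on limit laws that we use. Section \ref{sgen} contains the general criterion, and Section \ref{ssamp} the results on sampling, with examples. Four lemmas are proved in the Appendix.

\section{Preliminaries on semi-stable and other limit laws}\label{sprel}

Let $X,X_1,X_2,\dots$ be i.i.d.\ and nondegenerate, and let $S_N=X_1+\dots+X_N$.

\begin{definition}
A \emph{limit law} of $X$ along integers $k_n\to\infty$ is a nondegenerate weak limit of $(S_{k_n}-B_n)/A_n$, for some $A_n>0$ and $B_n\in\mathbb R$. The sequence $\{k_n\}$ is \emph{admissible} if it is nondecreasing and $\sup_n k_{n+1}/k_n<\infty$. An infinitely divisible law with characteristic function $\phi$ is \emph{semi-stable} with index $\alpha$ if $\phi(\theta)^{a^\alpha}=\phi(a\theta)\e^{\mathrm i a'\theta}$ for some $a\in(0,1)$ and $a'\in\mathbb R$.
\end{definition}

Attraction to a semi-stable law is usually defined with $k_{n+1}/k_n$ convergent. The wider class of admissible sequences was considered by Mejzler \cite{Mej}. Grinevich and Khokhlov \cite{GKh} and Megyesi \cite{Meg} characterized semi-stable attraction by a representation of the tails of $X$ that involves the norming sequence, and the proof in \cite{CP} verifies that representation. We use only the following classical facts.

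\begin{enumerate}
\item[(F1)] A limit law is infinitely divisible, and $A_n\to\infty$. Its L\'evy measure $\Lambda$ satisfies $k_nP(X/A_n\in I)\to\Lambda(I)$ for Borel sets $I$ bounded away from $0$ with $\Lambda(\partial I)=0$ \cite[\S\S24--25]{GK}.
\item[(F2)] $X$ is in the domain of attraction of the normal law if and only if $E[X^2;|X|\le y]$ is slowly varying. In that case $E|X|^\gamma<\infty$ for $0<\gamma<2$ \cite[Chapter XVII]{F}, and $(S_N-NEX)/(\sqrt N\widehat\sigma_N)\stackrel d\to\mathcal N(0,1)$, where $\widehat\sigma_N^2$ is the sample variance \cite{GGM}.
\item[(F3)] An infinitely divisible law with infinite L\'evy measure has a continuous distribution function \cite[Theorem 27.4]{Sato}.
\end{enumerate}

A normal limit law along an admissible sequence already puts $X$ in the domain of attraction of the normal law. Indeed, let $\phi_n$ be the characteristic function of $(X-B_n/k_n)/A_n$. If $k_n\log\phi_n(\theta)\to-\theta^2/2$ locally uniformly, then $N\log\phi_n(\theta\sqrt{k_n/N})\to-\theta^2/2$ for $k_n\le N<k_{n+1}$.

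Our limits are Poisson series of the kind familiar from the St.\ Petersburg game (Martin-L\"of \cite{ML}). Fix a real $\omega$ with $b=|\omega|>1$, and let $\lambda=(\lambda_j)_{j\in\Z}$ be nonnegative with
\begin{equation}\label{levy}
\sum_{j\in\Z}\lambda_j\min(1,b^{2j})<\infty .
\end{equation}
With independent Poisson variables $\Pi_j$ of means $\lambda_j$, set
\begin{equation}\label{Y}
Y_\lambda=\sum_{j\le0}\omega^j(\Pi_j-\lambda_j)+\sum_{j\ge1}\omega^j\Pi_j .
\end{equation}
This variable is infinitely divisible with no Gaussian part, and its L\'evy measure has mass $\lambda_j$ at $\omega^j$. Suppose that $\lambda\ne0$ and that $\lambda_{j+d}=r^d\lambda_j$ for all $j$, with $d$ even and $b^{-2}<r<1$. Then $Y_\lambda$ is semi-stable (take $a=b^{-d}$) with index
\begin{equation}\label{alpha}
\alpha=\frac{\log(1/r)}{\log b}\in(0,2),
\end{equation}
and its distribution function is continuous by (F3).

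\section{A general criterion for semi-stable attraction}\label{sgen}

In this section $V$ is any unbounded random variable with values in $\{0,1,\dots\}$, and
\[
p_s=P(V=s),\qquad T_s=P(V\ge s).
\]
We take
\begin{equation}\label{X}
X=x(V),\qquad\text{where}\quad \frac{x(s+1)}{x(s)}\to\omega\in\mathbb R,\quad b=|\omega|>1 .
\end{equation}

\begin{theorem}\label{tgen}
Under (\ref{X}), the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a non-normal limit law along some admissible sequence.
\item[(b)] $X$ has a non-Gaussian semi-stable limit law along an admissible sequence for which $k_{n+1}/k_n$ converges.
\item[(c)] There is a positive periodic sequence $(\eta_s)_{s\in\Z}$, whose geometric mean $r$ over a period lies in $(b^{-2},1)$, such that $T_{s+1}/T_s-\eta_s\to0$ as $s\to\infty$.
\end{enumerate}
In this case every limit law in (a) is semi-stable with index (\ref{alpha}). Moreover, define $(t_s)_{s\in\Z}$ by $t_0=1$ and $t_{s+1}=\eta_st_s$. Let $m=m_N$ be any integers for which $NT_m$ stays bounded away from $0$ and $\infty$, for instance $m_N=\max\{s:NT_s\ge1\}$. Put $\lambda^{(N)}_j=NT_m(t_{m+j}-t_{m+j+1})/t_m$. Then, as $N\to\infty$ through all integers,
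\begin{equation}\label{merge}
\sup_{y\in\mathbb R}\biggl|P\biggl(\frac{S_N-NE[X;V\le m]}{x(m)}\le y\biggr)-P\bigl(Y_{\lambda^{(N)}}\le y\bigr)\biggr|\to0 .
\end{equation}
\end{theorem}

Cs\"org\H o and Megyesi \cite{CM} showed that semi-stable attraction always entails an approximation along the full sequence. Relation (\ref{merge}) is its explicit form in our setting.

\begin{proof}
Clearly (b) implies (a).

\emph{Step 1} ((c) implies (\ref{merge}) and (b)). Let $d$ be an even period of $\eta$. Consider any sequence of pairs $(N,m)$ with $N\to\infty$, $m\equiv m^*\pmod d$ and $NT_m\to\tau\in(0,\infty)$. By (c), for each $j\in\Z$,
\[
NT_{m+j}\to\frac{\tau t_{m^*+j}}{t_{m^*}},\qquad
Np_{m+j}\to\lambda_j:=\frac{\tau(t_{m^*+j}-t_{m^*+j+1})}{t_{m^*}} .
\]
The first limit tends to $0$ as $j\to\infty$, and $\lambda_{j+d}=r^d\lambda_j$. Choose $b_1\in(1,b)$ and $r_1\in(0,r)$ with $b_1^2r_1>1$. Since $|x(s+1)/x(s)|\to b$ and $T_{s+d}/T_s\to r^d$, there is a constant $C$ such that
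\[
|x(s)/x(m)|\le Cb_1^{s-m},\qquad T_s/T_m\le Cr_1^{s-m}
\]
for all large $m$ and all $0\le s\le m$. Hence
\[
\frac{N}{x(m)^2}E[X^2;V\le m-K]\le C^3NT_m\sum_{i\ge K}(b_1^2r_1)^{-i}.
\]
By Lemma \ref{lpois}, the normalized sum in (\ref{merge}) converges in law to $Y_\lambda$. So does $Y_{\lambda^{(N)}}$, because $\lambda^{(N)}=(NT_m/\tau)\lambda$. The limit has a continuous distribution function, so both convergences are uniform.

Every subsequence of $(N,m_N)$ has a further subsequence of the above kind, which proves (\ref{merge}). For (b), take $m=dn$, $k_n=\lceil1/T_{dn}\rceil$ and $A_n=|x(dn)|$. Then $k_{n+1}/k_n\to r^{-d}$, and the sign of $x(dn)$ is eventually constant.

\emph{Step 2} (the L\'evy measure of a limit law). Suppose that $X$ has a non-normal limit law along $\{k_n\}$. Admissibility is not used in this step. Pick $y\ne0$ in the support of $\Lambda$. By (F1), each neighborhood of $y$ contains a point $x(s)/A_n$ for all large $n$. So there are $m_n\to\infty$ with $x(m_n)/A_n\to y$, and then $x(m_n+j)/A_n\to y\omega^j$ for each $j\in\Z$.

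The sequence $|x(s)|$ is eventually increasing and $A_n\to\infty$. Thus, if $|y|b^{j-1}<u<|y|b^j$, the events $\{|X|>uA_n\}$ and $\{V\ge m_n+j\}$ coincide for large $n$. It follows from (F1) that $\Lambda$ is carried by the points $y\omega^j$. With $\lambda_j=\Lambda(\{y\omega^j\})$, we get
\begin{equation}\label{local}
k_np_{m_n+j}\to\lambda_j,\qquad k_nT_{m_n+j}\to\tau_j:=\sum_{i\ge j}\lambda_i\qquad(j\in\Z).
\end{equation}
Here $\lambda_0>0$, and (\ref{levy}) holds because $\Lambda$ is a L\'evy measure.

\emph{Step 3} ((a) implies (c)). Assume now that $1\le k_{n+1}/k_n\le C$, and let $\ell_n=m_{n+1}-m_n$. For large $n$, (\ref{local}) gives
\begin{equation}\label{gap}
\frac{\tau_0}{2C}\le k_nT_{m_n+\ell_n}\le2\tau_0 .
\end{equation}
Since $\tau_j\to0$ as $j\to\infty$, the $\ell_n$ are bounded above. Suppose that they take a value $\ell$ infinitely often. Passing to a subsequence on which $\ell_n=\ell$ and $k_{n+1}/k_n\to\gamma$, we obtain from (\ref{local}) that
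\begin{equation}\label{per}
\tau_j=\gamma\tau_{j+\ell}\qquad(j\in\Z).
\end{equation}
As $m_n\to\infty$, this happens for some $\ell\ge1$. For that $\ell$, (\ref{per}) shows that all $\tau_j$ are positive, that $r:=\gamma^{-1/\ell}<1$, and that $\tau_j\to\infty$ as $j\to-\infty$. It also gives $\lambda_{-i\ell}=r^{-i\ell}\lambda_0$, so (\ref{levy}) forces $r>b^{-2}$.

The sequence $\zeta_j=\tau_{j+1}/\tau_j$ is therefore periodic with geometric mean $r$. By the upper bound in (\ref{gap}), the $\ell_n$ are also bounded below. So for large $n$, $\ell_n$ is a value taken infinitely often, and (\ref{per}) gives $\zeta_{j+\ell_n}=\zeta_j$ for all $j$. Consequently $\eta_s:=\zeta_{s-m_n}$ does not depend on $n$ once $n$ is large. Every large $s$ can be written as $m_n+j$ with $j$ bounded and $n\to\infty$ as $s\to\infty$. Hence (\ref{local}) yields $T_{s+1}/T_s-\eta_s\to0$, which is (c).

Finally, Step 1 applied to a subsequence of the pairs $(k_n,m_n)$ shows that the limit law is a translate of the law of $yY_\lambda$. It is thus semi-stable with index (\ref{alpha}).
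\end{proof}

\begin{remark}
In Theorem 3.1 of \cite{CP} one has $\omega=-\e^\beta$, whether or not $L$ is monotone. Conditions (\ref{cp1})--(\ref{cp2}) imply (c) with period two, where $\eta_0=(c_1+\e^{-\nu})/(1+c_1)$ and $\eta_0\eta_1=\e^{-\nu}$. The subsequence and norming of \cite{CP} correspond to $m=2n-2$. Condition (c) also covers all longer periods, and tails such as $T_s=r^s\e^{-\sqrt s}$, which violate (\ref{cp2}). For period one, the ratio condition in (c) is the one introduced by Anderson \cite{And} for discrete maxima.
\end{remark}

\section{Application to sampled finite point processes}\label{ssamp}

From now on $0<q<1/2$, $V=W_q$, and $x$ is given by (\ref{est}). Thus $\widehat f_W(w)=S_N/N$, and (\ref{X}) holds with
\[
\omega=-b,\qquad b=\frac{1-q}q .
\]
Also $|x(s+1)|\ge b|x(s)|$ for all $s$. Write
\[
\pi(n,s)=\binom nsq^s(1-q)^{n-s},\qquad \varphi(c)=\frac{cq}{1-c(1-q)} .
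\]
Then $p_s=\sum_nf_W(n)\pi(n,s)$, and
\begin{equation}\label{piratio}
\pi(n,s+1)=\pi(n,s)\,\frac{n-s}{b(s+1)} .
\end{equation}
The function $\varphi$ is an increasing bijection of $[0,1]$, and $\varphi(q/(1-q))=b^{-2}$.

Let $\mathcal M$ be the set of measures $\mu$ on $(b^{-2},1)$, including the zero measure, such that
\begin{equation}\label{M}
\int\frac{\mu(\dd r)}{(1-r)(b^2r-1)}<\infty .
\end{equation}
This is condition (\ref{levy}) for $\lambda_j=\int r^j\mu(\dd r)$. We write $Y_\mu$ for the corresponding variable (\ref{Y}).

If $W$ is bounded, so is $X$, and the classical central limit theorem applies. In the next two theorems $W$ is unbounded, so that $p_s>0$ for all $s$.

\begin{theorem}\label{tsamp}
Let $\bar c=\limsup_nP(W>n)^{1/n}$.
\begin{enumerate}
\item[(i)] If $\bar c\le q/(1-q)$, then $X$ is in the domain of attraction of the normal law, and
\[
\frac{\sqrt N\bigl(\widehat f_W(w)-f_W(w)\bigr)}{\widehat\sigma_N}\stackrel d\to\mathcal N(0,1).
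\]
\item[(ii)] If $P(W>n)^{1/n}\to c\in(q/(1-q),1)$, then the conditions of Theorem \ref{tgen} hold with $\eta_s\equiv r=\varphi(c)$. For $m=m_N$ as in that theorem and $\gamma_N=(1-r)NT_m$,
\begin{equation}\label{merge2}
\sup_{y\in\mathbb R}\biggl|P\biggl(\frac{N(\widehat f_W(w)-f_W(w))}{x(m)}\le y\biggr)
-P\bigl(Y_{\gamma_N\delta_r}+\gamma_Nc(1-q)\le y\bigr)\biggr|\to0 .
\end{equation}
\item[(iii)] In all other cases $X$ has no limit law along any admissible sequence.
\end{enumerate}
In particular, the condition in (i) is necessary and sufficient for attraction to a normal law, and the condition in (ii) is necessary and sufficient for attraction to a non-Gaussian semi-stable law.
\end{theorem}

The centering in (\ref{merge2}) is the true value $f_W(w)$ for every $\alpha\in(0,2)$. This includes $\alpha=1$, which is excluded from Theorem 4.1 of \cite{CP}.

\begin{proof}
(i) Put $u_s=x(s)^2p_s$ and $U_s=\sum_{i\le s}u_i$. By Lemma \ref{ltaub},
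\begin{equation}\label{sub}
\limsup_s u_s^{1/s}=b^2\varphi(\bar c)\le1 .
\end{equation}
We claim that $u_s/U_s\to0$. Suppose instead that $u_s\ge\varepsilon U_s$ for infinitely many $s$, and consider large such $s$. Let $K=\lceil2/\varepsilon\rceil$. One of $u_{s-K},\dots,u_{s-1}$ is at most $U_s/K\le u_s/2$. Hence $u_{i+1}/u_i\ge2^{1/K}$ for some $i\in[s-K,s-1]$. With $\rho_i=p_{i+1}/p_i$, we have
\[
\frac{u_{i+1}}{u_i}=b^2\rho_i\Bigl(\frac{i+1}{i+1-w}\Bigr)^2 .
\]
So $b^2\rho_i\ge1+2\kappa$, for some $\kappa>0$ depending only on $K$. By Lemma \ref{lmono},
\[
1+b\rho_j\ge\frac{i+1}{j+1}(1+b\rho_i)\qquad(j\ge i).
\]
There is therefore $\delta>0$, independent of $s$, such that $b^2\rho_j\ge1+\kappa$ for $s\le j\le(1+\delta)s$. It follows that
\[
u_{s+\lfloor\delta s\rfloor}\ge(1+\kappa)^{\lfloor\delta s\rfloor}u_s\ge(1+\kappa)^{\lfloor\delta s\rfloor}\varepsilon u_w ,
\]
which contradicts (\ref{sub}).

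Thus $U_s/U_{s-1}\to1$. An interval $(y,2y]$ contains a bounded number of the values $|x(s)|$, so $E[X^2;|X|\le y]$ is slowly varying. In particular $E|X|<\infty$, and Lemma \ref{lbias} gives $EX=f_W(w)$. The assertion follows from (F2).

(ii) By Lemma \ref{ltaub}, $T_{s+1}/T_s\to r\in(b^{-2},1)$. So (\ref{merge}) holds with $\lambda_j^{(N)}=\gamma_Nr^j$. The same lemma shows that $W/m\to1+br$ in probability conditionally on $V=m$. By Lemma \ref{lbias} and bounded convergence,
\[
\frac{N\bigl(E[X;V\le m]-f_W(w)\bigr)}{x(m)}
=Np_m\,E\Bigl[\frac{W-m}{W-w}\Bigm|V=m\Bigr]
=\gamma_N\frac{br}{1+br}+o(1).
\]
Since $br/(1+br)=c(1-q)$, the subsequence argument in Step 1 of the proof of Theorem \ref{tgen} gives (\ref{merge2}).

(iii) Suppose that $X$ has a limit law along an admissible sequence. If it is normal, then $E|X|^\gamma<\infty$, and so $\sum_sb^{\gamma s}p_s<\infty$, for all $0<\gamma<2$. By Lemma \ref{ltaub}, $\varphi(\bar c)\le b^{-2}$, and we are in case (i). If it is not normal, Theorem \ref{tgen} gives $T_s^{1/s}\to r\in(b^{-2},1)$. By Lemma \ref{ltaub}, we are then in case (ii).
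\end{proof}

In case (iii), limit laws may still exist along sparser sequences. The next result describes them: apart from a Gaussian component, their L\'evy measures are mixtures of the semi-stable ones in (\ref{merge2}).

\begin{theorem}\label{tall}
Let $Z$ be standard normal and independent of $Y_\mu$.
\begin{enumerate}
\item[(a)] For every $W$, every limit law of $X$ along any sequence $k_n\to\infty$ is the law of
\begin{equation}\label{class}
a_0+a_1Z+a_2Y_\mu,\qquad a_0\in\mathbb R,\quad a_1\ge0,\quad a_2>0,\quad\mu\in\mathcal M .
\end{equation}
\item[(b)] There is a single $W$ for which every nondegenerate law of the form (\ref{class}) is a limit law of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Normal laws correspond to $\mu=0$. For any other limit law, Step 2 of the proof of Theorem \ref{tgen} shows that it is the law of $a_0+a_1Z+yY_\lambda$, with $\lambda$ as in (\ref{local}). Note that $-bY_\mu$ has the law of a translate of $Y_{\mu'}$, where $\mu'(\dd r)=r^{-1}\mu(\dd r)$. So the sign of $y$ is immaterial, and it suffices to show that $\lambda_j=\int r^j\mu(\dd r)$ for some $\mu\in\mathcal M$.

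Fix $l\in\Z$, let $s=m_n+l$, and define finite measures on $[0,\infty)$ by
\[
\mu_n(\cdot)=k_nP\Bigl(\frac{W-s}{bs}\in\cdot\,,\ V=s\Bigr).
\]
Write $(z)_j=z(z-1)\cdots(z-j+1)$. By (\ref{piratio}), for $j\ge0$,
\[
\frac{k_nE[(W-s)_j;V=s]}{(bs)^j}=k_np_{s+j}\,\frac{(s+1)\cdots(s+j)}{s^j}\to\lambda_{l+j}.
\]
Since $z^j-(z)_j$ is a linear combination of the $(z)_i$ with $i<j$, it follows that $\int r^j\mu_n(\dd r)\to\lambda_{l+j}$ for all $j\ge0$. Hence a subsequence of $\mu_n$ converges weakly to a measure $\mu^{(l)}$ with moments $\lambda_{l+j}$.

These moments tend to $0$, so $\mu^{(l)}$ is carried by $[0,1)$. A finite measure on $[0,1]$ is determined by its moments, so $\mu^{(l+1)}(\dd r)=r\mu^{(l)}(\dd r)$ for every $l$. Therefore no $\mu^{(l)}$ charges $0$, and $\mu=\mu^{(0)}$ satisfies $\lambda_l=\int r^l\mu(\dd r)$ for all $l\in\Z$. Finally, (\ref{levy}) forces $\mu((0,b^{-2}])=0$ and (\ref{M}).

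(b) We first reduce to countably many laws. The characteristic exponent of $Y_\mu$ is $\int\psi_r(\theta)\mu(\dd r)$, where
\[
\psi_r(\theta)=\sum_{j\in\Z}r^j\bigl(\e^{\mathrm i\theta(-b)^j}-1-\mathrm i\theta(-b)^j1_{\{j\le0\}}\bigr).
\]
Expand the terms with $j\le0$ to second order. This shows that $(1-r)(b^2r-1)\psi_r(\theta)$ extends to a bounded continuous function of $r\in[b^{-2},1)$, equal to $-(1-b^{-2})\theta^2/2$ at $r=b^{-2}$. The exponent of $a_1Z+Y_\mu$ is the integral of this function against a finite measure on $[b^{-2},1)$. Such a measure is a weak limit of finitely supported measures on $(b^{-2},1)$ with rational atoms and weights.

So there is a countable family $\mathcal D\subset\mathcal M$ of nonzero finitely supported measures such that every $a_1Z+Y_\mu$ is a limit in law of variables $Y_{\mu'}$ with $\mu'\in\mathcal D$. The set of limit laws of $X$ is closed under increasing affine maps and, by a diagonal argument, under nondegenerate weak limits. It is thus enough to realize $Y_\mu$ for all $\mu\in\mathcal D$. We do this by a block construction, as for Doeblin's universal laws \cite[Section XVII.9]{F}.

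Let $0<r<1$, $m\ge1$ and $n=\lfloor(1+br)m\rfloor$. The factor $(n-s)/(b(s+1))$ in (\ref{piratio}) is at least $r$ for $s<m$ and at most $r$ for $s\ge m$. Hence
\begin{equation}\label{atom}
\frac{\pi(n,m+j)}{\pi(n,m)}\le r^j\quad(j\ge-m),\qquad \pi(n,m)\ge(1-r)r^m ,
\end{equation}
where the second bound follows by summing the first over $j$. For fixed $j$, the ratio in (\ref{atom}) tends to $r^j$ as $m\to\infty$.

List the elements of $\mathcal D$ so that each appears infinitely often. We build $f_W$ as a sum of finitely supported blocks. Block $0$ sits at the point $1$ and receives whatever mass is left over. Let $N_0=1$, and let $M_{k-1}$ be the largest point in blocks $0,\dots,k-1$. If the $k$th measure in the list is $\sum_i\mu_i\delta_{r_i}$, choose $r_*\in(b^{-2},\min_ir_i)$. For an integer $m_k$ with $x(m_k)>0$, let $N_k=\lceil r_*^{-m_k}\rceil$, and let block $k$ consist of the masses
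\[
\frac{\mu_i}{N_k\,\pi(n_i,m_k)}\quad\text{at the points}\quad n_i=\lfloor(1+br_i)m_k\rfloor .
\]
As $m_k\to\infty$, the total mass of this block tends to $0$ by (\ref{atom}), and $N_k/x(m_k)^2\to0$. We may therefore choose $m_k$ so large that block $k$ has mass at most $2^{-k}/N_{k-1}$ and
\[
N_k>N_{k-1},\qquad m_k\ge M_{k-1}+k,\qquad N_k\,x(M_{k-1})^2/x(m_k)^2\le2^{-k}.
\]
This defines a probability distribution $f_W$.

Fix $\mu\in\mathcal D$ and let $k\to\infty$ through the positions of $\mu$ in the list. We check the conditions of Lemma \ref{lpois} for the pairs $(N_k,m_k)$.
\begin{itemize}
\item The blocks after $k$ have total mass at most $2^{-k}/N_k$. They contribute $o(1)$ to both (\ref{c1}) and (\ref{c2}).
\item The blocks before $k$ only produce values $V\le m_k-k$. For large $k$ they contribute nothing to (\ref{c1}), and at most $2^{-k}$ to (\ref{c2}).
\item The contribution of block $k$ to $N_kp_{m_k+j}$ converges to $\lambda_j=\sum_i\mu_ir_i^j$, and is at most $\lambda_j$ by (\ref{atom}). Since $|x(m_k+j)/x(m_k)|\le b^j$ for $j\le0$, its contribution to (\ref{c2}) is at most $\sum_{|j|\ge K}\lambda_j\min(1,b^{2j})$.
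\end{itemize}
Thus Lemma \ref{lpois} applies, and the law of $Y_\mu$ is a limit law of $X$.
\end{proof}

Proposition 4.2 of \cite{CP} gives an asymptotically conservative confidence interval for $1<\alpha<2$, whose endpoints depend on the unknown tail of $W_q$. The following interval is also conservative, but it needs no such knowledge. The proof combines Lemma \ref{lbias} with the usual argument for empirical Bernstein bounds (see, for example, Maurer and Pontil \cite{MP}).

\begin{proposition}\label{pci}
Let $\gamma\in(0,1)$ and $t=\log(5/\gamma)$. Put
\[
Q=\Bigl(\sum_{i=1}^NX_i^2\Bigr)^{1/2},\qquad M=\max\bigl(w-1,W_q^{(1)},\dots,W_q^{(N)}\bigr),\qquad D=|x(M+1)| .
\]
For every distribution of $W$ and every $N\ge1$,
\[
P\biggl(\bigl|\widehat f_W(w)-f_W(w)\bigr|\le\frac{\sqrt{2t}\,Q+7tD}N\biggr)\ge1-\gamma .
\]
\end{proposition}

\begin{proof}
Let $m$ be the least integer $m\ge w-1$ with $NT_{m+1}\le t$. Put $\xi_i=X_i1\{W_q^{(i)}\le m\}$, $a=|x(m)|$ and $v=NE\xi_1^2$, so that $|\xi_i|\le a$. We use four events.
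\begin{enumerate}
\item[1.] $M\ge m$. This is automatic if $m=w-1$. Otherwise it fails with probability $(1-T_m)^N\le\e^{-t}$.
\item[2.] At most $3t$ observations exceed $m$. By Chernoff's bound, this fails with probability at most $\e^{(\e-1)t-3t}\le\e^{-t}$.
\item[3.] $|\sum_i(\xi_i-E\xi_i)|\le\sqrt{2tv}+at/3$. By Bernstein's inequality \cite[Theorem 2.10]{BLM}, this fails with probability at most $2\e^{-t}$.
\item[4.] $\sum_i\xi_i^2\ge v-a\sqrt{2tv}$. The inequality $\e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives $E\exp(-\theta\sum_i\xi_i^2)\le\exp(-\theta v+\theta^2a^2v/2)$ for $\theta>0$. So this event fails with probability at most $\e^{-t}$.
\end{enumerate}
All four events hold with probability at least $1-\gamma$. Then $a\le|x(m+1)|\le D$, and the fourth gives $\sqrt v\le Q+a\sqrt{2t}$. By Lemma \ref{lbias}, $N|E\xi_1-f_W(w)|\le t|x(m+1)|$. Since $|X_i|\le D$ for all $i$,
\[
|S_N-Nf_W(w)|\le\bigl(\sqrt{2t}\,Q+\tfrac73tD\bigr)+tD+3tD\le\sqrt{2t}\,Q+7tD .\qedhere
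\]
\end{proof}

In case (ii) of Theorem \ref{tsamp}, the estimates in Step 1 of the proof of Theorem \ref{tgen} show that $Q$ and $D$ are $O_P(|x(m_N)|)$. The length of the interval then has the same order as the error in (\ref{merge2}).

\begin{example}
Let $f_W(n)=(1-c)c^{n-1}$. The discussion of this distribution in \cite{CP} leaves out two boundary values of $c$. At $c=q/(1-q)$ the variance of $X$ is infinite, but Theorem \ref{tsamp}(i) shows that the Studentized estimator is asymptotically standard normal. At $c=1/(2(1-q))$ we have $r=1/b$ and $\alpha=1$. Here $T_m$ is of order $b^{-m}$, so by (\ref{merge2}) the error has exact order $|x(m)|/N\asymp(\log N)^w$.
\end{example}

\begin{example}
Let $f_W(n)$ be proportional to $c^n1_{\{n\in A\}}$, where $q/(1-q)<c<1$. If $A$ is the set of squares, then $P(W>n)^{1/n}\to c$. So (\ref{merge2}) holds with the same family of semi-stable laws as for geometric $W$, although the support of $W$ has unbounded gaps. If $A$ is the set of powers of two, the lower and upper limits of $P(W>n)^{1/n}$ are $c^2$ and $c$, and case (iii) applies. Case (iii) also contains every $W$ with no finite exponential moment, such as a size with a Pareto tail.
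\end{example}

\appendix
\section*{Appendix: Auxiliary results}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}

The first lemma is in the setting of Section \ref{sgen}. The others are in the setting of Section \ref{ssamp}.

\begin{lemma}\label{lpois}
Assume (\ref{X}). Suppose that, along a sequence of pairs $(N,m)$ with $N,m\to\infty$,
\begin{gather}
Np_{m+j}\to\lambda_j<\infty\qquad(j\in\Z),\label{c1}\\
\lim_{K\to\infty}\limsup\Bigl(NT_{m+K}+\frac N{x(m)^2}E[X^2;V\le m-K]\Bigr)=0 .\label{c2}
\end{gather}
Then (\ref{levy}) holds, and $(S_N-NE[X;V\le m])/x(m)\stackrel d\to Y_\lambda$.
\end{lemma}

\begin{proof}
Fatou's lemma gives (\ref{levy}). Let $C_s$ be the number of the $N$ copies of $V$ that equal $s$. The normalized sum is
\[
\sum_{s\le m}\frac{x(s)}{x(m)}(C_s-Np_s)+\sum_{s>m}\frac{x(s)}{x(m)}C_s .
\]
By (\ref{c1}), the multinomial counts $(C_{m+j})_{|j|<K}$ converge in law to $(\Pi_j)_{|j|<K}$. Also $x(m+j)/x(m)\to\omega^j$. So the terms with $|s-m|<K$ converge to the corresponding partial sum of (\ref{Y}).

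The terms with $s\ge m+K$ vanish outside an event of probability at most $NT_{m+K}$. The sum of the terms with $s\le m-K$ has mean zero and variance at most $Nx(m)^{-2}E[X^2;V\le m-K]$. Now let $K\to\infty$ and use (\ref{c2}).
\end{proof}

The next lemma is a version of Robbins' formula \cite{Rob} for a posterior mean, together with the familiar fact that this mean increases with the observation.

\begin{lemma}\label{lmono}
Let $g(n)$, $n\ge0$, be bounded and nonnegative with infinite support. Put $\tilde g(s)=\sum_ng(n)\pi(n,s)$ and $\rho_s=\tilde g(s+1)/\tilde g(s)$. Then $(s+1)(1+b\rho_s)$ is nondecreasing in $s$. If $\tilde g(s)^{1/s}\to r>0$, then $\rho_s\to r$, and $n/s\to1+br$ in probability under the distributions $g(n)\pi(n,s)/\tilde g(s)$ of $n$.
\end{lemma}

\begin{proof}
Let $E_s$ and $\operatorname{Var}_s$ refer to these distributions. By (\ref{piratio}),
\[
z_s:=E_s(n-s)=b(s+1)\rho_s,\qquad E_s[(n-s)(n-s-1)]=z_sz_{s+1}.
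\]
Hence
\begin{equation}\label{var}
0\le\operatorname{Var}_s(n)=z_s(z_{s+1}+1-z_s).
\end{equation}
Since $z_s>0$, the sequence $z_s+s+1=(s+1)(1+b\rho_s)$ is nondecreasing.

Now let $\log\tilde g(s)=s\log r+o(s)$. For each fixed $\delta\in(0,1)$, the averages of $\log\rho_j$ over $s\le j\le(1+\delta)s$ and over $(1-\delta)s\le j\le s$ both tend to $\log r$.

Suppose that $\rho_s\ge r+2\varepsilon$ for infinitely many $s$. For a small $\delta$ depending only on $\varepsilon$, $r$ and $b$, the monotonicity gives $\rho_j\ge r+\varepsilon$ throughout the first range, a contradiction. If $\rho_s\le r-2\varepsilon$ for infinitely many $s$, it gives $\rho_j\le r-\varepsilon$ throughout the second range, again a contradiction. So $\rho_s\to r$. Then $z_s/s\to br$, and (\ref{var}) gives $\operatorname{Var}_s(n)=o(s^2)$.
\end{proof}

\begin{lemma}\label{ltaub}
Let $W$ be unbounded. Then $\limsup_sp_s^{1/s}=\varphi(\bar c)$. Moreover, for $c\in(0,1)$ and $r=\varphi(c)$, the following are equivalent:
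\[
\text{\rm(a)}\ \ P(W>n)^{1/n}\to c;\qquad
\text{\rm(b)}\ \ T_s^{1/s}\to r;\qquad
\text{\rm(c)}\ \ T_{s+1}/T_s\to r .
\]
They imply that $W/s\to1+br$ in probability conditionally on $V=s$, as $s\to\infty$.
\end{lemma}

\begin{proof}
We have $Ez^V=E(1-q+qz)^W$ for $z\ge0$, and the generating function of $W$ has radius of convergence $1/\bar c$. This gives the first assertion.

The $(s+1)$th retained point is the point $n+1$ exactly when $W>n$, that point is retained, and $s$ of the first $n$ points are retained. This and the negative binomial series give
\begin{equation}\label{tail}
T_{s+1}=\sum_{n\ge0}qP(W>n)\pi(n,s),\qquad
\sum_{n\ge0}c^n\pi(n,s)=\bigl(1+b\varphi(c)\bigr)\varphi(c)^s .
\end{equation}

Assume (a), and let $0<c'<c<c''<1$. Then $P(W>n)$ lies between positive multiples of $(c')^n$ and $(c'')^n$. By (\ref{tail}), all limit points of $T_s^{1/s}$ lie in $[\varphi(c'),\varphi(c'')]$, and (b) follows.

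That (b) implies (c) is Lemma \ref{lmono} with $g(n)=qP(W>n)$.

Assume (c). Then $p_s\sim(1-r)T_s$, so $p_s^{1/s}\to r$ and $\bar c=c$. Lemma \ref{lmono} with $g=f_W$ gives the conditional convergence of $W/s$ to $\kappa:=1+br$. By (\ref{tail}), $\pi(n,s)\le\kappa r^sc^{-n}$. Hence, for $\delta\in(0,1)$ and large $s$,
\[
\frac{p_s}2\le\sum_{|n-\kappa s|<\delta s}f_W(n)\pi(n,s)\le\kappa r^sc^{-(\kappa+\delta)s}P\bigl(W>(\kappa-\delta)s\bigr).
\]
Taking $s=\lceil n/(\kappa-\delta)\rceil$, we get $\liminf_nP(W>n)^{1/n}\ge c^{(\kappa+\delta)/(\kappa-\delta)}$. Letting $\delta\downarrow0$ proves (a).
\end{proof}

The last lemma is a remainder formula of Bonferroni type for the inversion series. It holds whether or not that series converges.

\begin{lemma}\label{lbias}
For any $W$, let $\Delta_m=E[X;V\le m]-f_W(w)$. Then
\[
\Delta_m=x(m)\,E\Bigl[\frac{W-m}{W-w};\ V=m,\ W>m\Bigr]\qquad(m\ge w),
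\]
and $|\Delta_m|\le|x(m+1)|p_{m+1}$ for $m\ge w-1$.
\end{lemma}

\begin{proof}
If $W<w$, then $X=0$. For $n\ge w$ and $s\ge w$,
\[
x(s)\pi(n,s)=(1-q)^{n-w}\binom nw(-1)^{s-w}\binom{n-w}{s-w}.
\]
We sum over $w\le s\le m$, using $\sum_{i=0}^l(-1)^i\binom ki=(-1)^l\binom{k-1}l$ for $k\ge1$. The sum equals $1$ if $n=w$, equals $0$ if $w<n\le m$, and equals $x(m)\pi(n,m)(n-m)/(n-w)$ if $n>m$. Averaging with respect to $f_W$ gives the formula.

It shows that $\Delta_{m+1}$ lies between $0$ and $x(m+1)p_{m+1}$. The bound follows, since $\Delta_m=\Delta_{m+1}-x(m+1)p_{m+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} Anderson, C.W. (1970). Extreme value theory for a class of discrete distributions with applications to some stochastic processes. \emph{J. Appl. Probab.} \textbf{7} 99--113.
\bibitem{AP} Antunes, N. and Pipiras, V. (2011). Probabilistic sampling of finite renewal processes. \emph{Bernoulli} \textbf{17} 1285--1326.
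\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford Univ. Press.
\bibitem{CP} Chaudhuri, R. and Pipiras, V. (2016). Non-Gaussian semi-stable laws arising in sampling of finite point processes. \emph{Bernoulli} \textbf{22} 1055--1092.
\bibitem{CM} Cs\"org\H o, S. and Megyesi, Z. (2003). Merging to semistable laws. \emph{Theory Probab. Appl.} \textbf{47} 17--33.
\bibitem{F} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley.
\bibitem{GGM} Gin\'e, E., G\"otze, F. and Mason, D.M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} \textbf{25} 1514--1531.
\bibitem{GK} Gnedenko, B.V. and Kolmogorov, A.N. (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.
\bibitem{GKh} Grinevich, I.V. and Khokhlov, Yu.S. (1995). The domains of attraction of semistable laws. \emph{Theory Probab. Appl.} \textbf{40} 361--366.
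\bibitem{HS} Hall, A. and Scotto, M.G. (2006). Extremes of periodic integer-valued sequences with exponential type tails. \emph{REVSTAT} \textbf{4} 249--273.
\bibitem{HV} Hohn, N. and Veitch, D. (2006). Inverting sampled traffic. \emph{IEEE/ACM Trans. Netw.} \textbf{14} 68--80.
\bibitem{ML} Martin-L\"of, A. (1985). A limit theorem which clarifies the `Petersburg paradox'. \emph{J. Appl. Probab.} \textbf{22} 634--643.
\bibitem{MP} Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. In \emph{Proc. 22nd Conference on Learning Theory}.
\bibitem{Meg} Megyesi, Z. (2000). A probabilistic approach to semistable laws and their domains of partial attraction. \emph{Acta Sci. Math. (Szeged)} \textbf{66} 403--434.
\bibitem{Mej} Mejzler, D. (1973). On a certain class of infinitely divisible distributions. \emph{Israel J. Math.} \textbf{16} 1--19.
\bibitem{Rob} Robbins, H. (1956). An empirical Bayes approach to statistics. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.} \textbf{1} 157--163.
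\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press.
\bibitem{VT} Valiquette, S., Toulemonde, G., Peyhardi, J., Marchand, \'E. and Mortier, F. (2023). Asymptotic tail properties of Poisson mixture distributions. arXiv:2305.17095.
\end{thebibliography}

\end{document}
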